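\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large A short proof of polarity of points\\[4pt] for Gaussian random fields}
\vskip 12pt
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 16pt

{\small
\noindent{\bf Abstract.} We give a short proof of the theorem of Dalang, Mueller and Xiao that Gaussian random fields in a large class do not hit points in the critical dimension. The quantitative estimates in Talagrand's covering argument are replaced by a zero-one law and the Cauchy--Schwarz inequality. The proof uses only Kolmogorov's continuity theorem and elementary properties of Gaussian vectors. Its hypotheses are weaker than the original ones and involve only the covariance, so the applications to linear stochastic heat and wave equations need no harmonizable representation.
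}

\section{Introduction}

A point $z\in\IR^d$ is {\em polar} for an $\IR^d$-valued random field $v$ if
$$
   P\{\exists x: v(x)=z\}=0 .
$$
For Markov processes, polarity can be decided by potential theory. Comparable tools exist for a few special fields, such as the Brownian sheet \cite{KS}. The Markov property also underlies the results of Mueller and Tribe \cite{MT} on the stochastic heat equation, and the simple proof of Mueller and Wu \cite{MW} for one-parameter fractional Brownian motion of index less than $1/2$.

Now let $v=(v(x),\, x\in\IR^k)$ be a Gaussian random field with H\"older exponent $\alpha_j$ in the $j$-th variable, and set $Q=\alpha_1^{-1}+\cdots+\alpha_k^{-1}$. Under natural conditions, points are polar if $d>Q$ and are not polar if $d<Q$ (see \cite{BLX}). Dalang, Mueller and Xiao \cite[Theorem 2.6]{DMX} proved that, for a large class of such fields, points are polar in the critical dimension $d=Q$.

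Their proof extends a covering argument of Talagrand \cite{T95,T98}. Most of the parameter space is covered by boxes of random sizes on which $v$ oscillates unusually little. The remainder is covered by very small boxes, on which the uniform modulus of continuity of $v$ is used. This modulus contains an extra logarithmic factor, so one needs an explicit rate of decay for the volume of the remainder. Most of the work goes into this rate. It requires a splitting of $v$ into carefully chosen frequency bands, a small ball estimate for each band, and concentration inequalities for the errors. The later proofs that we know of keep this quantitative scheme: see \cite{DLMX} for multiple points, \cite{Lee} for fields resembling the Brownian sheet, \cite{LX2} for nonlinear heat equations, and \cite{HLX} for fields with regularly varying variance, where a variant based on sojourn times is also developed.

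The observation behind this paper is that no rate is needed. The boxes in the remainder contribute a {\em sum} of powers of oscillations, so only an average of the oscillations matters, and this average contains no logarithmic factor. By the Cauchy--Schwarz inequality, it suffices that the volume of the remainder tend to $0$ (Lemma \ref{lemcover}). This is a qualitative property of $v$ at one point at a time, and it follows from a zero-one law (Proposition \ref{propliminf}). In exchange, we do not obtain the refined bounds on the Hausdorff measure of the range that the quantitative method provides.

Several ingredients are borrowed. Covering by boxes of small oscillation is Talagrand's idea. The passage from almost every point to every point, by conditioning on one value of $v$, is taken from \cite[Section 5]{DMX}, in the form used in \cite[Section 2]{HLX}. Zero-one laws for local moduli of Gaussian processes are classical \cite[Section 7.1]{MR}, and Lee and Xiao \cite[Lemma 3.1]{LX1} proved such laws in the setting of \cite{DMX}. Our use of the Cauchy--Schwarz inequality parallels the proof that Sobolev maps with supercritical exponent send null sets to null sets \cite{MM}. None of the results of these works is used below.

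In Section \ref{secmain}, we state the theorem and show that it contains that of \cite{DMX}. The complete proof occupies Sections \ref{secprelim}--\ref{secthm}. Sections \ref{secheat} and \ref{secwave} are not part of this proof. They recover the applications in \cite{DMX} to heat and wave equations, with fewer restrictions on the coefficients and on the noise. Numbered references to \cite{DMX} are to the arXiv version of May 2015.

\section{Main assumptions and results}\label{secmain}

Let $I\subset\IR^k$ be a closed box with side lengths $\ell_1,\dots,\ell_k>0$. Fix $\alpha_1,\dots,\alpha_k\in\,]0,1[$, and set
$$
   \Delta(x,y)=\sum_{j=1}^k |x_j-y_j|^{\alpha_j},\qquad Q=\sum_{j=1}^k\frac1{\alpha_j}.
$$
Let $v=(v(x),\,x\in I)$ be a centered $\IR^d$-valued Gaussian random field with continuous sample paths and covariance matrices $R(x,y)=E[v(x)v(y)^T]$. Its components need not be independent. We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\lambda$ for Lebesgue measure in any dimension.

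\begin{assumption}\label{assump}
(a) For all $x\in I$, the matrix $R(x,x)$ is invertible.

(b) There is $c<\infty$ such that $\|v(x)-v(y)\|_{L^2}\le c\,\Delta(x,y)$ for all $x,y\in I$.

(c) For all $x,x'\in I$, $\ |R(y,x')-R(x,x')|=o(\Delta(x,y))$ as $y\to x$.
\end{assumption}

We first check that this follows from the hypotheses of \cite{DMX}. Saying that $A\mapsto W(A)$ is an {\em $\IR^d$-valued white noise} means that $W$ is additive and independent over disjoint sets, and that for some measure $\nu$, each $W(A)$ is centered normal with covariance matrix $\nu(A)\,\mathrm{Id}$.

\begin{prop}\label{propdmx}
Suppose that $v$ has i.i.d.~components and that $\|v(x)\|_{L^2}>0$ for all $x\in I$. Set $\gamma_j=\alpha_j^{-1}-1$. Suppose that there are a Gaussian random field $(v(A,x))$, indexed by Borel sets $A\subset\IR_+$ and $x\in I$, and constants $a_0,c_0\ge0$, with the following properties:

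(i) for each $x$, $A\mapsto v(A,x)$ is an $\IR^d$-valued white noise with $v(\IR_+,x)=v(x)$, and the fields $v(A,\cdot)$ and $v(B,\cdot)$ are independent whenever $A\cap B=\emptyset$;

(ii) for $a_0\le a\le b\le\infty$ and $x,y\in I$,
\begin{equation}\label{eqdmx}
   \|v([a,b[,x)-v(x)-v([a,b[,y)+v(y)\|_{L^2}
   \le c_0\Big[\sum_{j=1}^k a^{\gamma_j}|x_j-y_j|+b^{-1}\Big].
\end{equation}
Then Assumption \ref{assump} holds.
\end{prop}

\begin{proof}
Part (a) holds because $R(x,x)=d^{-1}\|v(x)\|_{L^2}^2\,\mathrm{Id}$.

If $x\ne y$ and $\Delta(x,y)^{-1}\ge a_0$, take $a=b=\Delta(x,y)^{-1}$ in \eqref{eqdmx}. Since $v(\emptyset,\cdot)=0$ and $|x_j-y_j|\le\Delta(x,y)^{1+\gamma_j}$, we get $\|v(x)-v(y)\|_{L^2}\le(k+1)c_0\Delta(x,y)$. Part (b) follows for all $x,y\in I$ by cutting the segment $[x,y]$ into a fixed number of equal pieces.

For (c), fix $a>a_0$, and set $v^-=v([0,a[,\cdot)$ and $v^+=v([a,\infty[,\cdot)$. By (i),
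$$
   R(y,x')-R(x,x')=E[(v^-(y)-v^-(x))\,v^-(x')^T]+E[(v(y)-v(x))\,v^+(x')^T].
$$
By \eqref{eqdmx} with $b=\infty$, the first term is $O(|x-y|)$, hence $o(\Delta(x,y))$. The norm of the second is at most $c\,\Delta(x,y)\|v^+(x')\|_{L^2}$. Finally, $\|v^+(x')\|_{L^2}\to0$ as $a\to\infty$, because the white noise $v(\cdot,x')$ is based on a finite measure.
\end{proof}

We shall measure oscillations on a nested family of boxes. For $n\ge0$ and each $j$, cut the $j$-th side of $I$ into $2^{\lfloor n/\alpha_j\rfloor}$ equal closed intervals. The products of these intervals are the {\em cells of order $n$}. Each cell of order $n+1$ lies in a cell of order $n$. A cell $C$ of order $n$ has sides at most $2\ell_j2^{-n/\alpha_j}$, and satisfies
\begin{equation}\label{eqcell}
   \sup_{y,y'\in C}\Delta(y,y')\le\kappa\,2^{-n},\qquad \lambda(C)\ge2^{-nQ}\lambda(I),
\end{equation}
where $\kappa=\sum_j(2\ell_j)^{\alpha_j}$. Let $I'$ be the set of points of $I$ that lie on the boundary of no cell, so that $\lambda(I\setminus I')=0$. For $x\in I'$, let $C_n(x)$ be the cell of order $n$ that contains $x$. For a continuous vector- or matrix-valued function $f$ on $I$, define
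$$
   \osc(f,C)=\sup_{y,y'\in C}|f(y)-f(y')|,\qquad X_n(f,x)=2^n\osc(f,C_n(x)).
$$
Notice that $X_n(f,x)$ is a seminorm in $f$. By \eqref{eqcell} and Assumption \ref{assump}(b) and (c), for all $x\in I'$ and $x'\in I$,
\begin{equation}\label{eqflat}
   X_n(R(\cdot,x'),x)\le c\kappa\,\|v(x')\|_{L^2}
   \qquad\mbox{and}\qquad
   \lim_{n\to\infty}X_n(R(\cdot,x'),x)=0 .
\end{equation}

The next statement, proved in Section \ref{secprop}, takes the place of the quantitative estimate \cite[Proposition 2.3]{DMX}.

\begin{prop}\label{propliminf}
Under Assumption \ref{assump}, for each $x\in I'$,
$$
   \liminf_{n\to\infty}X_n(v,x)=0\qquad\mbox{a.s.}
$$
\end{prop}

Our main result is proved in Section \ref{secthm}.

\begin{theorem}\label{thm}
Let Assumption \ref{assump} hold, and suppose that $d\ge Q$. Then for every $z\in\IR^d$,
$$
   P\{\exists x\in I: v(x)=z\}=0 .
$$
\end{theorem}

\begin{corollary}[{\cite[Theorem 2.6]{DMX}}]\label{cordmx}
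Let $(v(x),\,x\in\IR^k)$ be a centered continuous $\IR^d$-valued Gaussian random field that satisfies the hypotheses of Proposition \ref{propdmx} on all sufficiently small boxes, with $Q=d$. Then $P\{\exists x\in J: v(x)=z\}=0$ for every closed box $J$ and every $z\in\IR^d$.
\end{corollary}

\begin{proof}
Cover $J$ by finitely many small boxes, and apply Proposition \ref{propdmx} and Theorem \ref{thm} to each of them.
\end{proof}

\begin{remark}{\rm
(a) The hypotheses of Proposition \ref{propdmx} form a part of those of \cite[Theorem 2.6]{DMX} (see Assumptions 2.1 and 2.4 there). That theorem also requires a Lipschitz bound on $v([0,a_0],\cdot)$, a lower bound on $\|v(x)-v(y)\|_{L^2}$, and a H\"older condition on certain covariances. We use none of these three conditions.

(b) Assumption \ref{assump}(c) cannot be omitted. Let $(p_1,p_2):[0,1]\to[0,1]^2$ be Hilbert's curve, which is onto and H\"older continuous of order $1/2$. Let $Z_0,Z_1,Z_2$ be independent standard normal vectors in $\IR^2$. Then $v=Z_0+p_1Z_1+p_2Z_2$ satisfies (a) and (b) with $d=Q=2$. Its range is a parallelogram that contains any given point with positive probability.}
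\end{remark}

\section{Preliminaries}\label{secprelim}

The first lemma is deterministic.

\begin{lemma}\label{lemcover}
Let $d\ge Q$, and let $f:I\to\IR^d$ be a continuous function such that
\begin{align}
   &\liminf_{n\to\infty}X_n(f,x)=0\quad\mbox{for a.a.~}x\in I, \label{eqA}\\
   &\liminf_{n\to\infty}\int_I X_n(f,x)^{2d}\,dx<\infty. \label{eqB}
\end{align}
Then $\lambda(f(I))=0$.
\end{lemma}

\begin{proof}
If $C$ is a cell of order $n$, then $f(C)$ lies in a cube of side $\osc(f,C)$. Since $2^{-nd}\lambda(I)\le\lambda(C)$ by \eqref{eqcell},
\begin{equation}\label{eqone}
   \lambda(I)\,\lambda(f(C))\le\int_C X_n(f,x)^d\,dx .
\end{equation}
Fix $\eta>0$ and $N\ge1$. Call a cell $C$ of order $n$ {\em good} if $n\le N$ and $2^n\osc(f,C)\le\eta$. The maximal good cells have disjoint interiors. Together with the cells of order $N$ that lie in no good cell, they cover $I$. Up to a null set, the union of the latter cells is
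$$
   E_N=\{x\in I':X_n(f,x)>\eta\mbox{ for all }n\le N\}.
$$
Sum \eqref{eqone} over this cover, and apply the Cauchy--Schwarz inequality on $E_N$:
$$
   \lambda(I)\,\lambda(f(I))\le\eta^d\lambda(I)+\lambda(E_N)^{1/2}\Big(\int_I X_N(f,x)^{2d}\,dx\Big)^{1/2}.
$$
By \eqref{eqA}, $\lambda(E_N)\to0$ as $N\to\infty$. By \eqref{eqB}, the last integral stays bounded along a subsequence. Therefore $\lambda(f(I))\le\eta^d$, and $\eta$ is arbitrary.
\end{proof}

We use Kolmogorov's continuity theorem in the following form (see \cite[Theorem I.2.1]{RY} and its proof). Let $p\ge1$ and $0<\theta<\alpha-k/p$. If $V$ is a continuous $\IR^d$-valued random field on $[0,1]^k$ with $E|V(s)-V(t)|^p\le M|s-t|^{\alpha p}$ for all $s,t$, then
\begin{equation}\label{eqkolm}
   E[H(V)^p]\le KM,\qquad\mbox{where } H(V)=\sup_{s\ne t}\frac{|V(s)-V(t)|}{|s-t|^\theta}
\end{equation}
and $K$ depends only on $k,d,p,\alpha$ and $\theta$.

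\begin{lemma}\label{lemgauss}
Under Assumption \ref{assump}(b), for every $\eta>0$,
$$
   \sup_{n\ge0,\ x\in I'}E[X_n(v,x)^{2d}]<\infty
   \qquad\mbox{and}\qquad
   \inf_{n\ge0,\ x\in I'}P\{X_n(v,x)\le\eta\}>0 .
$$
\end{lemma}

\begin{proof}
No constant in this proof depends on $n$ or $x$. Let $\psi$ map $[0,1]^k$ onto $C_n(x)$ by translating and rescaling each coordinate, and set
$$
   V(s)=2^n\big(v(\psi(s))-v(\psi(0))\big).
$$
With $\alpha=\min_j\alpha_j$, we have $\|V(s)-V(t)\|_{L^2}\le c\kappa|s-t|^\alpha$. Since $V$ is Gaussian, the same bound holds in every $L^p$, with a larger constant. Take $\theta=\alpha/2$ and $p>\max(2d,2k/\alpha)$. By \eqref{eqkolm}, $E[H(V)^p]$ is bounded by a constant. The first claim follows, because $X_n(v,x)=\osc(V,[0,1]^k)\le k^{\theta/2}H(V)$.

For the second claim, we use a standard symmetrization. By Markov's inequality, there is a constant $h$ such that $P\{H(V)\le h\}\ge1/2$. By the Arzel\`a--Ascoli theorem, the set $\{g:g(0)=0,\ H(g)\le h\}$ is covered by finitely many balls of radius $\eta/4$ in the uniform norm, say $m$ of them. One of these balls contains $V$ with probability at least $1/(2m)$. If $V'$ is an independent copy of $V$, then $V-V'$ has the law of $\sqrt2\,V$, so
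$$
   P\{X_n(v,x)\le\eta\}\ge P\{\sqrt2\,\|V\|_\infty\le\eta/2\}
   =P\{\|V-V'\|_\infty\le\eta/2\}\ge(2m)^{-2}. \qedhere
$$
\end{proof}

\section{Proof of Proposition \ref{propliminf}}\label{secprop}

Fix $x\in I'$, and set $L=\liminf_nX_n(v,x)\in[0,\infty]$. We first show that $L$ is a.s.~constant.

Let $y_1,\dots,y_m\in I$ and $Y=(v(y_1),\dots,v(y_m))$. Gaussian regression on $Y$ gives
$$
   v(y)=w(y)+\sum_{i=1}^mR(y,y_i)\,\zeta_i,\qquad y\in I,
$$
where $w$ is a continuous random field that is independent of $Y$. Here $\zeta_i\in\IR^d$ and $(\zeta_1,\dots,\zeta_m)=\Gamma^+Y$, where $\Gamma^+$ is the pseudo-inverse of the covariance matrix of $Y$. By \eqref{eqflat},
$$
   |X_n(v,x)-X_n(w,x)|\le\sum_{i=1}^m|\zeta_i|\,X_n(R(\cdot,y_i),x)\longrightarrow0 .
$$
Thus $L=\liminf_nX_n(w,x)$, and $L$ is independent of $Y$. Since $y_1,\dots,y_m$ are arbitrary, $L$ is independent of $\sigma(v(y),\,y\in I)$. It is also measurable with respect to this $\sigma$-field, so it is a.s.~constant.

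For every $\eta>0$, Lemma \ref{lemgauss} gives
$$
   P\{L\le\eta\}\ge P\{X_n(v,x)\le\eta\mbox{ infinitely often}\}
   \ge\limsup_{n\to\infty}P\{X_n(v,x)\le\eta\}>0 .
$$
The constant is therefore $0$. \qed

\section{Proof of Theorem \ref{thm}}\label{secthm}

Fix $z\in\IR^d$ and $x_0\in I$. By compactness, it suffices to show that a.s., $v$ does not take the value $z$ in some deterministic neighborhood of $x_0$ in $I$. The matrix
$$
   \Phi(y)=R(y,x_0)R(x_0,x_0)^{-1}
$$
is continuous in $y$, and $\Phi(x_0)=\mathrm{Id}$. Assumption \ref{assump} passes to smaller boxes. Replacing $I$ by a small box that is a neighborhood of $x_0$ in $I$, we may therefore assume that $\Phi(y)$ is invertible and $|\Phi(y)^{-1}|\le2$ for all $y\in I$.

The field $w(y)=v(y)-\Phi(y)v(x_0)$ is uncorrelated with $v(x_0)$, hence independent of it. The same is then true of the independence of $v(x_0)$ and
$$
   u(y)=\Phi(y)^{-1}(z-w(y))=v(x_0)+\Phi(y)^{-1}(z-v(y)).
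$$
Moreover,
\begin{equation}\label{eqequiv}
   v(y)=z\quad\Longleftrightarrow\quad u(y)=v(x_0).
\end{equation}

We claim that $\lambda(u(I))=0$ a.s. Almost surely, $v$ satisfies \eqref{eqA}, by Proposition \ref{propliminf} and Fubini's theorem, and it satisfies \eqref{eqB}, by Lemma \ref{lemgauss} and Fatou's lemma. The identity
$$
   u(y)-u(y')=\Phi(y)^{-1}\Big[v(y')-v(y)+(\Phi(y')-\Phi(y))\,\Phi(y')^{-1}(z-v(y'))\Big]
$$
shows that
$$
   X_n(u,x)\le2X_n(v,x)+4X_n(\Phi,x)\max_{y\in I}|z-v(y)| .
$$
By \eqref{eqflat}, $X_n(\Phi,x)$ is bounded uniformly in $(n,x)$ and tends to $0$ for each $x\in I'$. Hence $u$ also satisfies \eqref{eqA} and \eqref{eqB} a.s., and the claim follows from Lemma \ref{lemcover}.

By Assumption \ref{assump}(a), $v(x_0)$ has a density $q$. The set $\{(f,\zeta):\zeta\in f(I)\}$ is closed in $C(I,\IR^d)\times\IR^d$, so \eqref{eqequiv}, independence and Fubini's theorem give
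$$
   P\{\exists y\in I:v(y)=z\}=P\{v(x_0)\in u(I)\}=E\int_{u(I)}q(\zeta)\,d\zeta=0 .
$$
This proves Theorem \ref{thm}. \qed

\section{Polarity of points for systems of linear heat equations}\label{secheat}

Let $0<\beta<k\wedge2$, or $k=1=\beta$. In the first case, let $\cH$ be the completion of $C_c^\infty(\IR_+\times\IR^k)$ for the inner product
$$
   \langle f,g\rangle=\int_0^\infty ds\int_{\IR^k}\int_{\IR^k}f(s,y)\,|y-y'|^{-\beta}g(s,y')\,dy\,dy'.
$$
In the second case, which is that of space-time white noise, let $\cH=L^2(\IR_+\times\IR)$. Let $W_1,\dots,W_d$ be independent isonormal Gaussian processes on $\cH$. The next lemma reduces Assumption \ref{assump}(c) to a statement about test functions.

\begin{lemma}\label{lemtest}
Let $v_i(x)=W_i(g^i_x)$ for $x\in I$ and $i=1,\dots,d$, where $g^i_x\in\cH\setminus\{0\}$ and $\|g^i_x-g^i_y\|\le c\,\Delta(x,y)$. Suppose that $\langle g^i_y-g^i_x,\varphi\rangle=o(\Delta(x,y))$ as $y\to x$, for all $i$, $x$ and $\varphi\in C_c^\infty$. Then $v$ has a continuous version, which satisfies Assumption \ref{assump}.
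\end{lemma}

\begin{proof}
The continuous version exists by Kolmogorov's theorem. The matrix $R(x,y)$ is diagonal with entries $\langle g^i_x,g^i_y\rangle$, so (a) and (b) hold. Part (c) follows from the density of $C_c^\infty$ in $\cH$ and the inequality
$$
   |\langle g^i_y-g^i_x,g^i_{x'}\rangle|\le|\langle g^i_y-g^i_x,\varphi\rangle|+c\,\Delta(x,y)\,\|g^i_{x'}-\varphi\|. \qedhere
$$
\end{proof}

From now on, the parameter is $(t,x)\in\,]0,\infty[\,\times\IR^k$, we work with continuous versions, and $K$ denotes a constant that may change from line to line.

Let $\sigma_1,\dots,\sigma_d$ be Borel functions that lie between two positive constants on each strip $[0,T]\times\IR^k$. Let $G(r,y)=(4\pi r)^{-k/2}e^{-|y|^2/(4r)}$ and $G_{t,x}(s,y)=1_{\{s<t\}}G(t-s,x-y)$. The mild solution of
$$
   \partial_tv_i=\nabla^2v_i+\sigma_i(t,x)\dot W_i,\qquad v_i(0,\cdot)=0,\qquad i=1,\dots,d,
$$
is $v_i(t,x)=W_i(\sigma_iG_{t,x})$. The following result contains \cite[Theorems 6.1 and 7.2]{DMX}, and requires no condition on the Fourier transforms of the $\sigma_i$.

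\begin{theorem}\label{thmheat}
If $d\ge(4+2k)/(2-\beta)$, then all points are polar for $v$.
\end{theorem}

\begin{proof}
Fix a closed box $I\subset\,]0,T]\times\IR^k$. Use the exponent $(2-\beta)/4$ in time and $(2-\beta)/2$ in each space variable, so that $Q=(4+2k)/(2-\beta)$. For $(t,x),(t',x')\in I$ with $t\le t'$, set
$$
   h=(t'-t)^{1/2}+|x-x'|,\qquad D=G_{t',x'}-G_{t,x}.
$$
Then $\Delta((t,x),(t',x'))$ is comparable to $h^{(2-\beta)/2}$.

We have $|\nabla G(r,y)|\le Kr^{-1/2}G(2r,y)$ and $|\partial_rG(r,y)|\le Kr^{-1}G(2r,y)$. When $r=t-s\ge h^2$, the mean value theorem therefore gives
$$
   |D(s,y)|\le Khr^{-1/2}G(8r,x-y).
$$
For the other values of $s$, we have $t'-s\le2h^2$, and we use $|D|\le G_{t,x}+G_{t',x'}$. The function $G(r,\cdot)$ has integral $1$, and by scaling, its squared norm for the spatial part of the inner product is $Kr^{-\beta/2}$. Since the kernel $|y-y'|^{-\beta}$ is positive,
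\begin{align*}
   \|\sigma_iD\|^2&\le K\int_0^{2h^2}r^{-\beta/2}\,dr+Kh^2\int_{h^2}^\infty r^{-1-\beta/2}\,dr\le Kh^{2-\beta},\\
   \int\!\!\!\int|\sigma_iD|\,ds\,dy&\le Kh^2+Kh\int_0^Tr^{-1/2}\,dr\le Kh .
\end{align*}
A function $\varphi\in C_c^\infty$ is bounded, and so is its spatial convolution with $|\cdot|^{-\beta}$ when $\beta<k$. The second estimate thus yields $\langle\sigma_iD,\varphi\rangle=O(h)=o(h^{(2-\beta)/2})$. Finally, $\|\sigma_iG_{t,x}\|>0$ because $\sigma_i$ is positive. Apply Lemma \ref{lemtest} and Theorem \ref{thm} to countably many boxes that cover $]0,\infty[\,\times\IR^k$.
\end{proof}

\section{Polarity of points for systems of linear wave equations}\label{secwave}

Let $\beta$, $\cH$ and the $W_i$ be as in Section \ref{secheat}, and let $\cF$ denote the Fourier transform in the space variable. Up to a positive constant factor,
$$
   \langle f,g\rangle=\int_0^\infty ds\int_{\IR^k}\cF f(s,\xi)\,\overline{\cF g(s,\xi)}\,|\xi|^{\beta-k}\,d\xi .
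$$
The solution of $\partial_t^2v_i=\nabla^2v_i+\dot W_i$, $i=1,\dots,d$, with vanishing initial data is $v_i(t,x)=W_i(S_{t,x})$ (see \cite{D99}), where
$$
   \cF S_{t,x}(s,\xi)=e^{-\sqrt{-1}\,\xi\cdot x}\,\frac{\sin((t-s)_+|\xi|)}{|\xi|}.
$$
The next result was proved in \cite[Theorem 8.1]{DMX} for $k=1=\beta$ and for $1<\beta<k\wedge2$, and in \cite{Lee} for $k=1$. We allow all the values of $\beta$ considered in Section \ref{secheat}.

\begin{theorem}\label{thmwave}
If $d\ge2(k+1)/(2-\beta)$, then all points are polar for $v$.
\end{theorem}

\begin{proof}
Fix a closed box $I\subset\,]0,T]\times\IR^k$. Use the exponent $(2-\beta)/2$ in all $k+1$ variables, so that $Q=2(k+1)/(2-\beta)$. For $(t,x),(t',x')\in I$, set $h=|t-t'|+|x-x'|$ and $D=S_{t',x'}-S_{t,x}$. Then
$$
   |\cF D(s,\xi)|\le1_{\{s\le T\}}\min(h,2/|\xi|).
$$
It follows that
$$
   \|D\|^2\le K\int_{\IR^k}\min(h^2,4|\xi|^{-2})\,|\xi|^{\beta-k}\,d\xi\le Kh^{2-\beta}.
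$$
For $\varphi\in C_c^\infty$, the function $|\cF\varphi(s,\xi)|\,|\xi|^{\beta-k}$ is integrable, so $\langle D,\varphi\rangle=O(h)=o(h^{(2-\beta)/2})$. Since $S_{t,x}\ne0$ for $t>0$, Lemma \ref{lemtest} and Theorem \ref{thm} apply to $I$. Countably many such boxes cover $]0,\infty[\,\times\IR^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLX} Bierm\'e, H., Lacaux, C. and Xiao, Y. Hitting probabilities and the Hausdorff dimension of the inverse images of anisotropic Gaussian random fields. {\em Bull. London Math. Soc.} {\bf 41} (2009), 253--273.

\bibitem{D99} Dalang, R.C. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. {\em Electron. J. Probab.} {\bf 4} (1999), no.~6.

\bibitem{DLMX} Dalang, R.C., Lee, C.Y., Mueller, C. and Xiao, Y. Multiple points of Gaussian random fields. arXiv:1911.09793.

\bibitem{DMX} Dalang, R.C., Mueller, C. and Xiao, Y. Polarity of points for Gaussian random fields. {\em Ann. Probab.} {\bf 45} (2017), 4700--4751. arXiv:1505.05417.

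\bibitem{HLX} Hakiki, Y., Lee, C.Y. and Xiao, Y. Polarity of points for Gaussian random fields in critical dimension. arXiv:2604.08129.

\bibitem{KS} Khoshnevisan, D. and Shi, Z. Brownian sheet and capacity. {\em Ann. Probab.} {\bf 27} (1999), 1135--1159.

\bibitem{Lee} Lee, C.Y. The Hausdorff measure of the range and level sets of Gaussian random fields with sectorial local nondeterminism. arXiv:2012.03524.

\bibitem{LX1} Lee, C.Y. and Xiao, Y. Chung-type law of the iterated logarithm and exact moduli of continuity for a class of anisotropic Gaussian random fields. arXiv:2108.11485.

\bibitem{LX2} Lee, C.Y. and Xiao, Y. Polarity of points for systems of nonlinear stochastic heat equations in the critical dimension. arXiv:2305.18853.

\bibitem{MM} Marcus, M. and Mizel, V.J. Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems. {\em Bull. Amer. Math. Soc.} {\bf 79} (1973), 790--795.

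\bibitem{MR} Marcus, M.B. and Rosen, J. {\em Markov Processes, Gaussian Processes, and Local Times.} Cambridge University Press, 2006.

\bibitem{MT} Mueller, C. and Tribe, R. Hitting properties of a random string. {\em Electron. J. Probab.} {\bf 7} (2002), no.~10.

\bibitem{MW} Mueller, C. and Wu, Z. A connection between the stochastic heat equation and fractional Brownian motion, and a simple proof of a result of Talagrand. {\em Electron. Commun. Probab.} {\bf 14} (2009), 55--65. Erratum: {\bf 17} (2012), no.~8.

\bibitem{RY} Revuz, D. and Yor, M. {\em Continuous Martingales and Brownian Motion.} Third edition, Springer, 1999.

\bibitem{T95} Talagrand, M. Hausdorff measure of trajectories of multiparameter fractional Brownian motion. {\em Ann. Probab.} {\bf 23} (1995), 767--775.

\bibitem{T98} Talagrand, M. Multiple points of trajectories of multiparameter fractional Brownian motion. {\em Probab. Theory Related Fields} {\bf 112} (1998), 545--563.

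\end{thebibliography}

\end{document}
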